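# A short proof of intrinsic ultracontractivity for the cylindrical fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulczycki and Sztonyk characterised intrinsic ultracontractivity for the cylindrical fractional Laplacian with a confining potential on the plane, and found sharp bounds for the ground state. We give a short proof of their full theorem. Ordering the exit times of the coordinates reduces the upper bound to an elementary one-dimensional estimate. The growth condition on the potential then enters through one application of Jensen's inequality. The proof is the same in every dimension.

## 1. Introduction

Let $d\ge1$, $0<\alpha<2$, and
$$H=\sum_{k=1}^d\Big(-\frac{\partial^2}{\partial x_k^2}\Big)^{\alpha/2}+q(|x|)\quad\text{on }L^2(\mathbb R^d).$$
Throughout we make the assumption of [KSz]:

**(A)** The function $q:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and unbounded, and $q(r+1)\le C_0(q(r)+1)$ for some $C_0\ge 1$ and all $r\ge0$.

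Let $u_t(x,y)$ be the kernel of $T_t=e^{-tH}$, and let $\varphi>0$ be the normalised ground state. The semigroup is *intrinsically ultracontractive* (IU) [DS] if for every $t>0$ there are $c_t,C_t>0$ such that
$$c_t\,\varphi(x)\varphi(y)\le u_t(x,y)\le C_t\,\varphi(x)\varphi(y),\qquad x,y\in\mathbb R^d.$$

Let $r_k(x)$ be the Euclidean norm of the vector formed by the $k$ smallest of $|x_1|,\dots,|x_d|$. Put
$$g(a)=(1+|a|)^{-1-\alpha},\qquad G(x)=\prod_{k=1}^d g(x_k),\qquad \Phi(x)=\frac{G(x)}{\prod_{k=1}^d\big(1+q(r_k(x))\big)}.$$

**Theorem 1.** *Assume (A). The semigroup $(T_t)$ is IU if and only if*
$$\lim_{r\to\infty}\frac{q(r)}{\ln r}=\infty. \tag{L}$$
*If (L) holds, then $c\,\Phi\le\varphi\le C\,\Phi$ on $\mathbb R^d$, where $c,C>0$ depend only on $d,\alpha,q$.*

For $d=2$ we have $r_1(x)=\min(|x_1|,|x_2|)$ and $r_2(x)=|x|$. This case is exactly the main theorem of Kulczycki and Sztonyk [KSz, Theorem 1.1].

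### Previous work

The analogous results for relativistic and isotropic stable processes are due to Kulczycki and Siudeja [KSi] and to Kaleta and Kulczycki [KK]. The latter paper covers $d=1$. Wide classes of jump kernels with densities are treated in [KL, CW, KSch], and global heat kernel bounds in the isotropic case are given in [CKW]. These results do not cover $d\ge2$ here, because the Lévy measure is concentrated on the axes.

The only proof for $d=2$ that I know is the original one. Its upper bound follows the process through an arbitrarily long sequence of lattice squares and classifies paths by the square closest to the origin. This takes ten lemmas, including three inductions on the number of jumps. It also uses the Ikeda–Watanabe formula and boundary estimates for Dirichlet heat kernels. The authors restrict themselves to the plane because of this complexity.

The recent preprint [P] concerns ground states for Lévy-type processes. I have not had access to its text, so I make no comparison with it and no claim of priority over it.

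### What is new

The contribution is the proof, which has three steps.

1. **$T_tG\lesssim\Phi$.** A pathwise inequality bounds the Feynman–Kac weight by a sum of $d!$ products of independent one-dimensional factors.
2. **$T_t\mathbf 1_D\gtrsim\Phi$ for a fixed cube $D$.** This comes from a single event with an explicit probability.
3. **$T_t1\lesssim G$ under (L).** This is Jensen's inequality.

Steps 1 and 3 replace all of [KSz, Section 4]. They need no summation over paths, exit distributions or Dirichlet heat kernels. No earlier theorem on IU or ground state decay is used, even in dimension one.

The path used in step 2 is the one in [KSz, Section 3], and only the computation of its probability is different. The passage from such bounds to IU is standard [KSi, Section 3], and we include it. Applying Jensen's inequality to the time integral is an old device, familiar from Symanzik's proof of the Golden–Thompson inequality (see [S]).

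The proof of Theorem 1 is complete at the end of Section 4. Section 5 gives two by-products: the ground state bounds hold without (L), and the proof also covers the many-particle relativistic operator that motivated [KSz].

## 2. Notation and standard facts

Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d,\alpha,q$ and on the time denoted by $t$. They depend on no other variable.

**The potential.** Adding $1$ to the potential multiplies $T_t$ by $e^{-t}$ and affects neither $\varphi$ nor IU. So from now on the potential is
$$W(x)=w(|x|),\qquad w=1+q\ge1 .$$
By (A), $w(r+1)\le(1+C_0)w(r)$. Hence, with $K=(1+C_0)^{2d}$,
$$w(r')\le K\,w(r)\qquad\text{whenever } r,r'\ge0 \text{ and } r'\le r+2d. \tag{1}$$
Since $(1+|x|)^{-d(1+\alpha)}\le G(x)\le(1+|x|)^{-1-\alpha}$, taking logarithms shows that (L) is equivalent to
$$e^{-tW}\lesssim G\quad\text{for every }t>0. \tag{L$'$}$$

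**The semigroup.** Let $X=(X^1,\dots,X^d)$ have independent coordinates, each a copy of the symmetric $\alpha$-stable process $\xi$ on $\mathbb R$. For bounded Borel $f$,
$$T_tf(x)=\int u_t(x,y)f(y)\,dy=E^x\big[e^{-A_t}f(X_t)\big],\qquad A_t=\int_0^tW(X_s)\,ds .$$
The kernel $u_t$ is symmetric, bounded, continuous and strictly positive. The ground state is bounded, continuous and strictly positive, and $T_t\varphi=e^{-\lambda t}\varphi$, where $\lambda$ is the lowest eigenvalue. These general facts about Feynman–Kac semigroups are also the starting point of [KSz]; see [DC, Chapter 2] and [KK].

**The free process.** The process $\xi$ has Lévy density $\nu(z)=c_0|z|^{-1-\alpha}$. Its transition density satisfies the classical bound $p_s(z)\asymp\min(s^{-1/\alpha},s|z|^{-1-\alpha})$ [BG]. We use only the following immediate properties of $p_s$, $\nu$ and the even, integrable function $g$:

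- **(P1)** $g(a+z)\asymp g(a)$ for $|z|\le1$;
- **(P2)** $p_s\asymp g$ for $1\le s\le2$;
- **(P3)** $p_s(z)\lesssim s\,g(z)$ for $|z|\ge1$ and $0<s\le1$;
- **(P4)** $\nu\ge c_0\,g$.

By (P2), $p_s*g\asymp p_s*p_1=p_{s+1}\asymp g$ for $0<s\le1$. Therefore
$$g*g\lesssim g,\qquad E^a g(\xi_s)\lesssim g(a),\qquad E^xG(X_s)\lesssim G(x)\qquad(0\le s\le1). \tag{2}$$

Finally, put $M_s=\sup_{v\le s}|\xi_v-\xi_0|$. Lévy's maximal inequality states that
$$P(M_s>1)\le2P(|\xi_s-\xi_0|>1)$$
for any symmetric Lévy process (apply [LT, Proposition 2.3] on dyadic grids). With (P3) it gives
$$P(M_s>1)\lesssim s\qquad(0<s\le1). \tag{3}$$

## 3. The two estimates

This section does not use (L). The functions $T_tG$, $T_t\mathbf 1_D$ and $\Phi$ below are invariant under permutations of the coordinates. We may therefore assume $|x_1|\le\dots\le|x_d|$. Write
$$r_k=|(x_1,\dots,x_k)|,\quad r_0=0,\quad w_k=w(r_k),\qquad\text{so that}\qquad \Phi(x)=\prod_{k=1}^d\frac{g(x_k)}{w_k}.$$

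**Lemma 2.** *Let $0<t\le1$ and $\sigma=t\wedge\inf\{s\ge 0:|\xi_s-\xi_0|>1\}$. Then*
$$E^a\big[e^{-\theta\sigma}g(\xi_t)\big]\lesssim \frac{g(a)}{\theta}\qquad\text{for all }a\text{ and all }\theta>0 .$$

*Proof.* We have $e^{-\theta\sigma}=\int_0^\infty\theta e^{-\theta s}\mathbf 1_{\{\sigma<s\}}\,ds$ and $\int_0^\infty\theta e^{-\theta s}s\,ds=1/\theta$. So it suffices to prove
$$E^a[g(\xi_t);\,\sigma<s]\lesssim s\,g(a)\qquad(s>0).$$
For $s\ge t$ this follows from (2), because $1\le s/t$.

For $s<t$ we have $\{\sigma<s\}\subset\{M_s>1\}$. Apply the Markov property at time $s$ together with (2). Then split according to whether $|\xi_s-a|\le1$, and use (P1):
$$E^a[g(\xi_t);\,\sigma<s]\lesssim E^a[g(\xi_s);\,M_s>1]\lesssim g(a)\,P(M_s>1)+\int_{|z|>1}p_s(z)\,g(a+z)\,dz .$$
The first term is $\lesssim s\,g(a)$ by (3). The second is $\lesssim s\,(g*g)(a)\lesssim s\,g(a)$ by (P3) and (2). ∎

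**Proposition 3.** *For $0<t\le1$ we have $T_tG\lesssim\Phi$.*

*Proof.* Start $X$ at $x$, and let $\sigma_i\le t$ be the time from Lemma 2 for the coordinate $X^i$. For a given path, choose a permutation $\pi$ with $\sigma_{\pi(1)}\ge\dots\ge\sigma_{\pi(d)}$.

At any time $s<\sigma_{\pi(k)}$, at least $k$ coordinates are within distance $1$ of their initial values. Any $k$ coordinates of $x$ form a vector of norm at least $r_k$. Hence $|X_s|\ge r_k-d$, and $W(X_s)\ge w_k/K$ by (1). It follows that
$$A_t\ge \frac{w_k\,\sigma_{\pi(k)}}K,\qquad k=1,\dots,d .$$
Average these $d$ inequalities and exponentiate. To remove the dependence of $\pi$ on the path, sum over all permutations:
$$e^{-A_t}\le\sum_{\pi}\prod_{k=1}^d\exp\Big(-\frac{w_k}{Kd}\,\sigma_{\pi(k)}\Big).$$
Multiply by $G(X_t)$ and take expectations. The numbers $w_k$ are deterministic and the coordinates are independent, so Lemma 2 gives
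$$T_tG(x)\le\sum_\pi\prod_{k=1}^dE^{x_{\pi(k)}}\Big[e^{-w_k\sigma/(Kd)}g(\xi_t)\Big]\lesssim\sum_\pi\prod_{k=1}^d\frac{g(x_{\pi(k)})}{w_k}=d!\,\Phi(x).\qquad ∎$$

For the lower bound, use (P4) to write
$$X^k=x_k+Y^k+Z^k .$$
Here $Z^k$ is a compound Poisson process with Lévy density $c_0g$, and $Y^k$ is a symmetric Lévy process with Lévy density $\nu-c_0g$. All $2d$ processes are independent and start at $0$, and their laws do not depend on $x$. Let $\kappa=c_0\int g$ be the jump rate of $Z^k$. By right continuity of paths, we can fix $t_0\in(0,1]$ such that
$$P\Big(\sup_{s\le t_0}|Y^k_s|\le1\Big)\ge\frac12 .$$

**Proposition 4.** *Let $D=\{y:\max_k|y_k|\le2\}$. For $0<t\le t_0$ we have $T_t\mathbf 1_D\gtrsim\Phi$.*

*Proof.* Let $B$ be the event that, for every $k$:

- $|Y^k_s|\le1$ for all $s\le t$;
- $Z^k$ has exactly one jump in $[0,t]$, this jump occurs before time $t/w_k$, and it lies within distance $1$ of $-x_k$.

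Since $t/w_k\le t$, independence and (P1) give
$$P(B)\ge\prod_{k=1}^d\Big(\frac12\,e^{-\kappa t}\,\frac t{w_k}\int_{|z+x_k|\le1}c_0\,g(z)\,dz\Big)\gtrsim\Phi(x).$$

On $B$ we have $|X^k_s|\le|x_k|+1$ before the jump of $Z^k$, and $|X_s^k|\le2$ from that jump until time $t$. In particular $X_t\in D$.

Given $s\le t$, let $k$ be the largest index for which $Z^k$ has not yet jumped, with $k=0$ if there is none. Then $|X_s|\le r_k+2d$, so $W(X_s)\le Kw_k$ by (1). If $k\ge1$, then also $s<t/w_k$. Thus, on $B$,
$$A_t\le Kw_0t+\sum_{k=1}^dKw_k\cdot\frac t{w_k}=Kt\,(w(0)+d).$$
Consequently $T_t\mathbf 1_D(x)\ge e^{-Kt(w(0)+d)}P(B)\gtrsim\Phi(x)$. ∎

## 4. Proof of Theorem 1

**(L) implies the ground state bounds and IU.** Let $0<t\le t_0$. By Jensen's inequality, (L′) and (2),
$$T_t1(x)=E^x\exp\Big(-\frac1t\int_0^t tW(X_s)\,ds\Big)\le\frac1t\int_0^tE^xe^{-tW(X_s)}\,ds\lesssim G(x).$$
Apply this at time $t/2$ and combine it with Propositions 3 and 4:
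$$\Phi\lesssim T_t\mathbf 1_D\le T_t1=T_{t/2}(T_{t/2}1)\lesssim T_{t/2}G\lesssim\Phi. \tag{4}$$
Now apply $T_{t_0}$ to the inequalities $\mathbf 1_D\lesssim\varphi\lesssim1$. Since $T_{t_0}\varphi=e^{-\lambda t_0}\varphi$, (4) gives $\varphi\asymp\Phi$.

Next, $u_{3t}(x,y)=\iint u_t(x,z)u_t(z,z')u_t(z',y)\,dz\,dz'$. By symmetry of the kernel,
$$\Big(\min_{D\times D}u_t\Big)\,T_t\mathbf 1_D(x)\,T_t\mathbf 1_D(y)\le u_{3t}(x,y)\le\|u_t\|_\infty\,T_t1(x)\,T_t1(y).$$
By (4), $u_{3t}(x,y)\asymp\varphi(x)\varphi(y)$ for every $t\le t_0$. Applying the semigroup in the variable $x$ extends this to all larger times. This proves IU.

**IU implies (L).** Let $0<t\le t_0$. Integrating the lower IU bound against $G(y)\,dy$ gives $\varphi\lesssim T_tG$, and $T_tG\lesssim G$ by (2). In particular $\varphi$ is integrable. Integrating the upper IU bound in $y$ now gives
$$T_t1\lesssim\varphi\lesssim G.$$

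With probability at least $(e^{-\kappa t}/2)^d$, no $Z^k$ jumps in $[0,t]$ and every $|Y^k|$ stays at most $1$ there. On this event $|X_s|\le|x|+d$ for $s\le t$, so $A_t\le KtW(x)$ by (1). Hence
$$e^{-KtW}\lesssim T_t1\lesssim G .$$
Since $t$ can be arbitrarily small, (L′) holds, and so does (L). ∎

## 5. Two by-products

**Corollary 5.** *The bounds $\varphi\asymp\Phi$ hold under (A) alone.*

*Proof.* It suffices to show $\varphi\lesssim G$. Indeed, we can then apply $T_{t_0}$ to $\mathbf 1_D\lesssim\varphi\lesssim G$ and use Propositions 3 and 4. We use a resolvent comparison in the spirit of Carmona, Masters and Simon [CMS].

Iterating (2) gives $\omega\ge0$ such that $E^xG(X_s)\lesssim e^{\omega s}G(x)$ for all $s\ge0$. Put $b=\lambda+\omega+1$, and let $R>0$. Integrating the derivative of $s\mapsto e^{-bs-(A_R-A_s)}$ over $[0,R]$ gives
$$e^{-A_R}\le e^{-bR}+\int_0^R\big(b-W(X_s)\big)_+\,e^{-bs-(A_R-A_s)}\,ds .$$
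Multiply by $e^{\lambda R}\varphi(X_R)$, take expectations, and use the Markov property at time $s$. With $h=(b-W)_+\varphi$, we obtain
$$\varphi(x)\le e^{-(\omega+1)R}\|\varphi\|_\infty+\int_0^Re^{-(\omega+1)s}\,E^xh(X_s)\,ds .$$
The function $h$ is bounded and has compact support, so $h\lesssim G$. Letting $R\to\infty$ yields $\varphi\lesssim G$. ∎

**Corollary 6.** *Assume (A), let $m>0$, and consider*
$$H=\sum_{k=1}^d\Big(\sqrt{-\Delta_{x_k}+m^2}-m\Big)+q(|x|),\qquad x=(x_1,\dots,x_d)\in(\mathbb R^3)^d .$$
*Define $G$ and $\Phi$ as before, but with $g(z)=(1+|z|)^{-5/2}e^{-m|z|}$ for $z\in\mathbb R^3$. Then $\varphi\asymp\Phi$, with constants depending on $d,m,q$. The semigroup is IU if and only if $q(r)/r\to\infty$.*

*Proof.* Now $\xi$ is the relativistic process in $\mathbb R^3$. Its transition density [LL, Section 7.11] and its Lévy density are
$$p_s(z)=\frac{m^2se^{ms}}{2\pi^2}\,\frac{K_2\big(m\sqrt{s^2+|z|^2}\big)}{s^2+|z|^2},\qquad \nu(z)=\frac{m^2}{2\pi^2}\,\frac{K_2(m|z|)}{|z|^2}.$$
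The Bessel function $K_2$ is positive and decreasing, and $K_2(v)\asymp v^{-1/2}e^{-v}$ for $v\ge m$. Since $|z|\le\sqrt{s^2+|z|^2}\le|z|+s$, properties (P1)–(P4) hold, with a suitable $c_0>0$.

The general semigroup facts and Lévy's inequality in Section 2 hold for this process too. The proofs that IU is equivalent to (L′) and that $\varphi\asymp\Phi$ used nothing else about $\xi$, so they apply word for word with $x_k\in\mathbb R^3$. Finally, $-\ln G(x)\asymp|x|$, so (L′) now says that $q(r)/r\to\infty$. ∎

The one-particle case of Corollary 6 goes back to [KSi]; see also [KL].
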